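\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}

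\begin{document}

\title{A Uniform Waring Theorem for Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_1$ and $w_2$ be words, each of which fails to be an identity in some group of order at most $m$. We prove that every element of support at least $m^C$ in an alternating or classical simple group $G$ lies in $w_1(G)w_2(G)$, where $C$ is an absolute constant. The bound does not otherwise depend on the words, and elements of small support cannot be included.

It follows that three values of words which are not an identity of any finite simple group cover every finite simple group whose rank exceeds an absolute constant. The number three is best possible. We also bound the width of a word in a finite perfect group generated by its values, in terms of $m$ and the number of generators.
\end{abstract}

\subjclass{Primary 20D06; Secondary 20C33, 20F10}
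\maketitle

\section{Introduction}

A \emph{word} is an element $w$ of a finitely generated free group, and $w(G)$ denotes the set of values it takes on a group $G$. The Waring problem for finite simple groups (always assumed non-abelian) asks how many values are needed to express every element of $G$. After work of Liebeck and Shalev \cite{LiSh1}, Shalev \cite{Sh}, and Larsen and Shalev \cite{LS1,LS2}, it was proved by Larsen, Shalev and Tiep \cite{LST1} that $w_1(G)w_2(G)=G$ for non-trivial $w_1,w_2$, once $|G|\ge N(w_1,w_2)$. The proof relies on Borel's dominance theorem \cite{Bo} and on point counting, and so the threshold depends on the lengths of the words.

Much less is known when the words vary with the group. Some hypothesis is then needed, because a word which is non-trivial on $G$ may have arbitrarily large width there \cite{KaN,GT}. Two values suffice for the power words $x^N$ with $N=p^aq^b$, and in large rank for those where $N$ has a bounded number of prime divisors \cite{GLOST,LT}. For general words, Larsen, Shalev and Tiep \cite{LST2} showed that six values suffice in every finite simple group, provided the words are \emph{ample}, that is, not an identity of any finite simple group.

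In this paper we obtain a theorem on two values which is uniform in the words. It involves only the following invariant.

\begin{defn}
The \emph{depth} of a non-trivial word $w$ is the least order of a finite group in which $w$ is not an identity.
\end{defn}

We make three remarks on this definition.
\begin{enumerate}
\item[1.] The depth of $x^N$ is the least positive integer not dividing $N$. In particular it is $2$ for every odd $N$.
\item[2.] Every ample word has depth at most $60$.
\item[3.] Non-trivial profinite words also have finite depth. On any finite collection of finite groups, a profinite word induces the same maps as some ordinary word. Our theorems therefore hold for profinite words as well.
\end{enumerate}

\begin{defn}
The \emph{support} $\supp(g)$ of a permutation $g$ is the number of points it moves. The support of a matrix is the codimension of its largest eigenspace over the algebraic closure. The support of an element of a classical simple group is that of a lift acting on the natural module.
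\end{defn}

Here is our main result.

\begin{thmA}
There is an absolute constant $C$ with the following property. If $w_1,w_2$ are words of depth at most $m$, and $G$ is an alternating or classical finite simple group, then $w_1(G)w_2(G)$ contains every element of $G$ of support at least $m^C$.
\end{thmA}

A third value takes care of the remaining elements. By the rank of $\AAA_n$ we mean $n$, and sporadic groups are given rank $1$.

\begin{thmB}
There is an absolute constant $C$ with the following property. If $w_1,w_2,w_3$ are words of depth at most $m$, and $G$ is a finite simple group of rank at least $m^C$, then
$$w_1(G)w_2(G)w_3(G)=G.$$
If moreover $G$ is alternating, then $w_1(G)^2=G$.
\end{thmB}

\begin{corC}
There is an absolute constant $r$ such that $w_1(G)w_2(G)w_3(G)=G$ for all ample words $w_1,w_2,w_3$ and all finite simple groups $G$ of rank at least $r$. Every element of support at least $r$ already lies in $w_1(G)w_2(G)$.
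\end{corC}

For example, every element of support at least $r$ is a product of two $N$th powers for \emph{every} odd $N$. The bound of six in \cite{LST2} is proved for all ample characteristic collections, a class which includes the elements of order dividing $2$. As noted there, such collections require at least four factors in some groups of arbitrarily large rank. Thus Corollary C is special to words.

The next two results show that Theorem A and Corollary C have the right form. The first says that the exceptional set in Theorem A is really present, and that its bound must be polynomial in $m$. The second says that three cannot be replaced by two in Corollary C, even for a single word.

\begin{prop}\label{lower-alt}
For all $m\ge 9$ and $n\ge5$ there are words $w_1,w_2$ of depth at most $m$ such that $w_1(\AAA_n)w_2(\AAA_n)$ contains no non-trivial element of support at most $m/9$.
\end{prop}

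\begin{prop}\label{lower-sl}
Let $n\equiv 4$ or $5\pmod 6$ be prime to $31$, and let $G$ be the simple group $\SL_n(32)$. Then $w(G)^2\ne G$ for some ample word $w$.
\end{prop}

We can also drop the condition on the rank and, using the work of Nikolov and Segal \cite{NS}, the simplicity of $G$.

\begin{thmD}
Let $w$ be a word of depth at most $m$.
\begin{enumerate}[\rm(i)]
\item If $G$ is a finite simple group and $w(G)\neq\{1\}$, then every element of $G$ is a product of at most $m^C$ values of $w$, where $C$ is an absolute constant.
\item If $G$ is a $d$-generator finite perfect group which is generated by $w(G)$, then every element of $G$ is a product of at most $f(m,d)$ values of $w^{\pm1}$, for a suitable function $f$.
\end{enumerate}
\end{thmD}

Our methods do not improve the bound of six for ample words in groups of small rank, and we do not compute the constants.

The proof of Theorem A has two steps, and uses no algebraic geometry of word maps. In Section 2 we use the freeness of subgroups of free groups to find values of $w$ whose eigenspaces all have dimension at most $4m^2$. Monomial matrices of a similar kind were used by Schneider and Thom \cite{ST} for a fixed word. The assertion on three values in Theorem B could also be derived from this step and the covering theorems for three large classes in \cite{MP,Do}.

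Theorem A needs more, since the values we find need not be regular or semisimple. In Section 3 we bound the characters of low level, in the sense of Guralnick, Larsen and Tiep \cite{GLT1}, at \emph{any} element with small eigenspaces. The idea is that such characters see only a small part of the Jordan form, so their values are repeated on large subsets of the group, where orthogonality controls them. The closest earlier results are due to Larsen and Tiep \cite{LT}, for certain regular semisimple classes of $\SL_n(q)$ and $\SU_n(q)$, and to Sheinfeld \cite{She}, for cyclic primary classes of $\GL_n(q)$. As in those papers, we then apply the character bound of \cite{LT} to the element to be represented.

\section{Preliminaries}

By a \emph{classical group} we mean one of $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$. Here $V$ has dimension $n$ over the field $\F$, which is $\F_{q^2}$ in the unitary case and $\F_q$ otherwise. In the orthogonal case $n$ is even if $q$ is. We put $Q:=|\F|\le q^2$.

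For $x\in\GL(V)$ let $\mu(x):=n-\supp(x)$ be the largest dimension of an eigenspace, which is the largest number of Jordan blocks with a common eigenvalue. The centralizer of $x$ in $\mathrm{End}(V)$ has dimension at most $\mu(x)n$, so
\begin{equation}\label{cent}
|\CB_{\GL(V)}(x)|\le Q^{\mu(x)n}.
\end{equation}

\begin{lem}\label{wreath}
Let $w$ have depth at most $m$. There are positive integers $c,t$ with $ct\le m$, a prime $\ell$ dividing $c$, and non-zero integers $e_1,\ldots,e_t$ whose $\ell$-parts are at most $t$, with the following property. For every cyclic group $\langle a\rangle$, the word $w$ takes a value on $\langle a\rangle\wr\SSS_{ct}$ which has $t$ cycles of length $c$, with cycle products $a^{e_1},\ldots,a^{e_t}$.
\end{lem}

\begin{proof}
Let $F$ be the free group containing $w$, and choose $K\triangleleft F$ of index at most $m$ with $w\notin K$. Let $c>1$ be the order of $wK$, let $t:=|F:K|/c$, and let $\ell$ be a prime dividing $c$.

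The subgroup $E:=\langle w\rangle K$ is free. Hence the homomorphism $E\to\Z/c\Z$ with kernel $K$ which sends $w$ to $1$ lifts to a homomorphism $\theta\colon E\to\Z/c\ell\Z$. Then $\theta(K)$ has order dividing $\ell$, while $\theta(w^c)=c\ne0$ because $\ell\mid c$. So $w^c$ lies outside the normal subgroup $K^\ell[K,K]$ of $F$.

A transversal of $K$ gives a homomorphism $F\to K\wr\SSS_{ct}$. The image of $w$ has $t$ cycles of length $c$, and their cycle products $u_1,\ldots,u_t$ are $F$-conjugates of $w^c$. None of the $u_i$ is divisible by $\ell$ in the free abelian group $K/[K,K]$. Let $b$ be minimal with $\ell^b>t$. A random homomorphism $K\to\Z/\ell^b\Z$ kills a given $u_i$ with probability $\ell^{-b}<1/t$, so some homomorphism kills none of them. Lift it to $\eta\colon K\to\Z$, and put $e_i:=\eta(u_i)$. The $\ell$-part of $e_i$ is at most $\ell^{b-1}\le t$. Finally, map $K$ to $\langle a\rangle$ by $u\mapsto a^{\eta(u)}$.
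\end{proof}

\begin{prop}\label{values}
Let $w$ have depth at most $m$.
\begin{enumerate}[\rm(i)]
\item If $G$ is a classical group, then $\mu(x)\le4m^2$ for some $x\in w(G)$.
\item If $n\ge5$, then some element of $w(\AAA_n)$ has at most $4m^2\log_2n$ cycles.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{wreath}. Note that $\ell t^2\le m^2$.

(i) We may assume $n>4m^2$, since otherwise $x=1$ will do. First let $G=\SL_n(\F)$, and put $u:=\lfloor(n-1)/ct\rfloor$. We choose $a\in\GL_u(\F)$ such that $\mu(a^{e_i})\le\ell t$ for all $i$.

If $\ell$ is the characteristic of $\F$, a single unipotent Jordan block has this property. Otherwise write
$$u=u_0+\sum_{i\ge1}u_i(\ell-1)\ell^{i-1},\qquad 0\le u_i<\ell,$$
and let $a$ be the direct sum, over $i\geq0$, of $u_i$ copies of the companion matrix of the cyclotomic polynomial $\Phi_{\ell^i}$. Then $a$ is semisimple, and its eigenvalues are roots of unity of $\ell$-power order with multiplicity less than $\ell$. On such roots of unity the $e_i$th power map is at most $t$-to-one, so $a$ is as required.

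Now $\langle a\rangle\wr\SSS_{ct}$ is a group of block monomial matrices in $\GL_{ctu}(\F)$. For a cycle of $c$ blocks with cycle product $z$, the $\alpha$-eigenspace is isomorphic to the $\alpha^c$-eigenspace of $z$. So the value given by Lemma~\ref{wreath} has $\mu\le\ell t^2\le m^2$. Embedding $\GL_{ctu}(\F)$ in $G$ by $h\mapsto\mathrm{diag}(h,\det h^{-1},1,\ldots,1)$ adds at most $m$ dimensions, and we get a value with $\mu\le m^2+m$.

If $G$ preserves a form, let $U$ be a maximal totally singular subspace. Then $G$ contains $\SL(U)$, acting on $V$ as the sum of $U$, its (conjugate) dual, and a trivial module of dimension at most $2$. This gives a value with $\mu\le2(m^2+m)+2\le4m^2$.

(ii) Put $u:=\lfloor(n-2)/ct\rfloor$. The base $\ell$ expansion of $u$ gives an $\ell$-element $a\in\SSS_u$ with at most $\ell(1+\log_2n)$ cycles, and each $a^{e_i}$ has at most $t$ times as many. The value of $w$ on $\langle a\rangle\wr\SSS_{ct}\le\SSS_{ctu}$ then has at most $m^2(1+\log_2n)$ cycles. Embedding $\SSS_{ctu}$ in $\AAA_{ctu+2}\le\AAA_n$ adds at most $m+1$ points.
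\end{proof}

We shall use Frobenius' criterion: for elements $x,y,g$ of a finite group $\Gamma$, we have $g\in x^\Gamma y^\Gamma$ if and only if
\begin{equation}\label{frob}
\sum_{\chi\in\Irr(\Gamma)}\frac{\chi(x)\chi(y)\chi(g^{-1})}{\chi(1)}\ne0.
\end{equation}
We also need the following known estimates.

\begin{thm}\label{known}
Let $G$ be a classical group.
\begin{enumerate}[\rm(i)]
\item {\rm\cite[Theorem 5.5]{LT}} There is an absolute constant $\sigma>0$ such that, for $n$ sufficiently large, $|\chi(g)|\le\chi(1)^{1-\sigma\,\supp(g)/n}$ for all $g\in G$ and $\chi\in\Irr(G)$.
\item {\rm\cite[Theorem 1.3]{GLT2}} For each $\e>0$ there is $\delta>0$ such that $|\CB_G(x)|\le|G|^\delta$ implies $|\chi(x)|\le\chi(1)^\e$ for all $\chi\in\Irr(G)$.
\item {\rm\cite[Theorem 1.2]{LiSh3}} For fixed $\e>0$, the sum $\sum_{1_G\ne\chi\in\Irr(G)}\chi(1)^{-\e}$ tends to $0$ as $n\to\infty$, uniformly in $q$.
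\end{enumerate}
\end{thm}

\section{Characters of low level}

In this section $n\ge32$, and $I=I(V)$ is $\GL(V)$, $\GU(V)$, or $\GO(V)$ with $q$ odd. Its derived subgroup $G$ is a classical group of index at most $q+1$. Let $\tau$ be the permutation character of $I$ on $V$. Put $\Theta:=\tau$, except in the unitary case, where $\Theta$ is the Weil character
$$\Theta(h)=(-1)^n(-q)^{\dim\ker(h-1)},$$
so that $\Theta^2=\tau$. The \emph{level} of $\chi\in\Irr(I)$ is the least $j\ge0$ such that $\chi\lambda$ is a constituent of $\Theta^j$ for some linear character $\lambda$. For $\GL(V)$ and $\GU(V)$ this is the definition of \cite{GLT1}. The characters of level $0$ are the linear ones.

\begin{lem}\label{degree}
If $1\le j\le n/4$ and $\chi\in\Irr(I)$ has level at least $j$, then $\chi(1)\ge q^{nj/8}$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{GLT1}, a character of $\GL(V)$ or $\GU(V)$ of level $i$ has degree at least $q^{i(n-i)-3}$ if $i\le n/2$, and at least $q^{n^2/4-3}$ otherwise. This settles these two cases.

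Let $I=\GO(V)$. Suppose $W\subseteq V$ is non-degenerate of dimension $d\ge10$, and $\rho$ is a non-trivial irreducible character of $\Omega(W)$. The stabilizer of a singular vector contains $U\rtimes\Omega(W')$, where $\dim W'=d-2$ and $U\cong W'$ is abelian. Since $\Omega(W)$ is quasisimple, $\rho|_U$ contains a non-trivial linear character, which corresponds to a non-zero vector $u\in W'$. The $\Omega(W')$-orbit of $u$ has at least $q^{d-4}$ elements. The stabilizer of $u$ contains $\Omega(W'')$, where $W''$ is the orthogonal complement in $W'$ of a non-degenerate plane containing $u$. Hence $\dim W''=d-4$, and $\rho|_{\Omega(W'')}$ has an irreducible constituent of degree at most $\rho(1)/q^{d-4}$.

Start with $V_0=V$ and a constituent $\chi_0$ of $\chi|_G$, and repeat this step. As long as $\chi_{a-1}$ is non-trivial, we obtain $V_a$ of codimension $4a$ and a constituent $\chi_a$ of $\chi|_{\Omega(V_a)}$. Suppose $\chi_a$ is trivial. Since $\GO(V_a)/\Omega(V_a)\cong I/G$, some twist $\chi\lambda$ then has a non-zero vector fixed by $\GO(V_a)$. This group is the stabilizer of a point of $V^{4a}$, so $\chi$ has level at most $4a$. We can therefore take $i:=\lceil j/4\rceil$ steps, and $\chi(1)\ge q^{i(n-4i)}\ge q^{nj/8}$.
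\end{proof}

The aim of this section is the following estimate.

\begin{prop}\label{key}
Let $x\in I$ with $\mu(x)\le k$, and let $1\le j\le n/(280k)$. Then
$$\sum_\chi|\chi(x)|^2\le q^{210k^2j},$$
where $\chi$ runs over the distinct irreducible constituents of $\Theta^j$.
\end{prop}

We first describe how to shorten Jordan blocks, referring to \cite{Wa,Mi} for the classification of isometries.

For a monic irreducible polynomial $f\ne X$ over $\F$, with a root $\alpha$, let $f^*$ be the minimal polynomial of $\alpha$, $\alpha^{-q}$ or $\alpha^{-1}$ in the linear, unitary or orthogonal case respectively. We call $\pp=\{f,f^*\}$ a \emph{prime}, and put $\deg\pp:=\deg f$. In the orthogonal case, and only then, the primes $\{X-1\}$ and $\{X+1\}$ are called \emph{special}. A \emph{$\pp$-primary space} is a non-degenerate space $Y$ of the same kind as $V$, together with an element $h\in I(Y)$ whose characteristic polynomial is a product of members of $\pp$. Every $h\in I$ decomposes $V$ as an (orthogonal) direct sum of primary spaces $V_\pp(h)$.

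For a $\pp$-primary space $Y$ and an integer $b\ge0$, we fix a $\pp$-primary space $Y^{[b]}$ as follows. If $\pp$ is not special, we replace each elementary divisor $f^a$ by $f^{\min(a,b)}$, and choose any primary space with these elementary divisors. If $\pp$ is special, then $h$ is a power series in $T:=h-h^{-1}$, and $Y$ is an orthogonal sum of spaces $E_a\otimes\F[T]/(T^a)$. The form on such a summand is
\begin{equation}\label{block}
(e\otimes P\mid e'\otimes P')=B_a(e,e')\cdot\bigl(\text{coefficient of $T^{a-1}$ in }P(T)P'(-T)\bigr),
\end{equation}
where $B_a$ is non-degenerate and $(-1)^{a-1}$-symmetric. We keep $(E_a,B_a)$, and replace $a$ by the least $a'\ge\min(a,b)$ with $a'\equiv a\pmod4$.

In all cases $Y^{[b]}$ has no more Jordan blocks for each eigenvalue than $Y$ has. Their sizes are at most $b$, or at most $b+3$ if $\pp$ is special. In the orthogonal case, $\dim Y^{[b]}\equiv\dim Y\pmod 2$.

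Let $\BB_D$ be the set of functions $b$ from primes to non-negative integers with $\sum_\pp b(\pp)\deg\pp\le D$. Counting monic polynomials, we see that $|\BB_D|\le2Q^D$.

\begin{defn}
A function $\gamma$ on $I$ is \emph{$D$-local} if
$$\gamma(h)=\gamma_0\prod_\pp\e(V_\pp(h)),$$
where $\gamma_0$ is a constant and $\e$ is a complex-valued invariant of primary spaces with $\e(0)=1$, and if there is $b_\gamma\in\BB_D$ such that $\e(Y^{[b]})=\e(Y)$ whenever $Y$ is $\pp$-primary and $b\ge b_\gamma(\pp)$.
\end{defn}

For $D\geq 1$, such an $\e$ equals $1$ on all $\pp$-primary spaces with $\deg\pp>D$, since then $b_\gamma(\pp)=0$ and $Y^{[0]}=0$.

\begin{lem}\label{local}
Every irreducible constituent $\chi$ of $\Theta^j$ is a linear combination of $(6j+1)$-local functions.
\end{lem}

\begin{proof}
It is enough to show that the constituents of $\tau^j$ are linear combinations of $6j$-local functions. Indeed, in the unitary case either $\chi$ or $\chi\Theta$ is a sum of constituents of $\tau^{\lceil j/2\rceil}$, and $1/\Theta$ is $1$-local.

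\vskip0.2cm\noindent{\bf Step 1:} \emph{Reduction to Gauss sums.}
Let $E$ be the projection of $\mathbb{C}[V^j]$ onto its $\chi$-isotypic component. The matrix entries of $E$ are constant on the $I$-orbits on $V^{2j}$, and the trace of $hE$ is a fixed non-zero multiple of $\chi(h)$. So $\chi$ is a linear combination of the functions
$$h\mapsto|\{v\in V^j:(v,hv)\in\mathcal O\}|,$$
where $\mathcal O$ runs over these orbits. By Witt's theorem, the orbit of $z\in V^{2j}$ is determined by the space $\mathrm{Rel}(z)\subseteq\F^{2j}$ of linear relations among its coordinates and, when there is a form, by their Gram matrix. By M\"obius inversion we may replace the condition $\mathrm{Rel}(z)=\Lambda$ by conditions of the shape $\mathrm{Rel}(z)\supseteq\Lambda$.

In the linear case we thus arrive at functions
\begin{equation}\label{gl}
\gamma(h)=q^{\dim\ker H(h)},
\end{equation}
where $H$ is a matrix of polynomials of degree at most $1$ with $N=j$ columns, and $H(h)$ is regarded as a linear map on $V^N$.

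In the other cases, let $\psi$ be a non-trivial additive character of $\F_q$, and put $\Psi:=\psi\circ\mathrm{Tr}_{\F/\F_q}$. We detect each entry of the Gram matrix by Fourier inversion on $\F$. We detect each relation $y=0$ in a basis of $\Lambda$ by averaging $\Psi((y\mid u))$ over a new variable $u\in V$. This leads to sums $\sum_{v\in V^N}\Psi((P(h)v\mid v))$, where $N\le3j$ and $P$ is an $N\times N$ matrix with entries in $\F X^{-1}+\F+\F X$. Put $H:=P+P^*$ in the unitary case and $H:=(P+P^*)/2$ in the orthogonal case, where $P^*$ is the conjugate transpose of $P$ with $X$ replaced by $X^{-1}$. Then $H(h)$ is self-adjoint, and the sum equals $\sum_v\psi((H(h)v\mid v))$. Up to a constant factor, this Gauss sum is
\begin{equation}\label{uo}
\gamma(h)=(-q)^{\dim\ker H(h)}\qquad\text{or}\qquad\gamma(h)=q^{\frac12\dim\ker H(h)}\,\omega([H,V])
\end{equation}
in the unitary or orthogonal case respectively. Here $\omega$ is the character of the Witt group of $\F_q$ given by the normalized Gauss sum. For a space $Y$ with an isometry $h$, we write $[H,Y]$ for the Witt class of the form $(H(h)v\mid v')$ on $Y^N/\ker H(h)$.

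\vskip0.2cm\noindent{\bf Step 2:} \emph{Kernels.}
We show that the functions \eqref{gl} and \eqref{uo} are $6j$-local. Let $d_1,\ldots,d_t$ be the non-zero invariant factors of $H$ over $\F[X,X^{-1}]$, normalized to be monic polynomials prime to $X$. Their product divides a non-zero $t\times t$ minor, so $\sum_i\deg d_i\le2t\le6j$. Let $b_\gamma(\pp)$ be the largest multiplicity of a member of $\pp$ in any $d_i$. Then $b_\gamma\in\BB_{6j}$.

For a primary space $Y$, let $R_Y$ be the characteristic polynomial of $h$ on $\bigoplus_i\ker d_i(h)|_Y$. By the Smith normal form,
$$\dim\ker H(h)=(N-t)n+\sum_\pp\deg R_{V_\pp(h)}.$$
If $f$ has multiplicity $e$ in $d_i$, then the kernel of $d_i$ on $\F[X]/(f^a)$ is isomorphic to $\F[X]/(f^{\min(a,e)})$. So $R_Y$ does not change when $Y$ is replaced by $Y^{[b]}$ with $b\ge b_\gamma(\pp)$. This finishes the linear and unitary cases.

\vskip0.2cm\noindent{\bf Step 3:} \emph{Witt classes.}
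In the orthogonal case, let $[Y]$ be the Witt class of $Y$, and put $\Delta(Y):=[H,Y]-t[Y]$. Then $[H,V]=t[V]+\sum_\pp\Delta(V_\pp(h))$. It remains to prove that $\Delta(Y^{[b]})=\Delta(Y)$ for $b\ge b_\gamma(\pp)$.

Suppose $\pp$ is not special. If a non-degenerate quadratic space has an isometry $h$ whose characteristic polynomial $S$ satisfies $S(\pm1)\ne0$, then its determinant is $S(1)S(-1)$ modulo squares. This is because $((h-h^{-1})v\mid v')$ is a non-degenerate alternating form, and so has square determinant. Now let $S$ be the characteristic polynomial of $h$ on $Y$. Then $h$ acts isometrically on $Y^t$ and on $Y^N/\ker H(h)$, with characteristic polynomials $S^t$ and $S^t/R_Y$. The dimensions of these spaces differ by $\deg R_Y$, and their determinants by the factor $R_Y(1)R_Y(-1)$. Hence $\Delta(Y)$ depends only on $R_Y$, and Step 2 applies.

Suppose $\pp$ is special. The completion of $\F[X,X^{-1}]$ at $\pp$ is $\F[[T]]$, with the involution $T\mapsto-T$. Over this ring the Hermitian matrix $H$ is congruent to the direct sum of a zero matrix and matrices $T^eH_e$, where $H_e$ is invertible and $e\le b_\gamma(\pp)$. A summand \eqref{block} of $Y$ with $a<b$ is unchanged in $Y^{[b]}$. For the other summands, both $a$ and $a'$ are at least $b$, and hence at least $e$.

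Consider the form defined by $T^eH_e$ and such a summand, and let $M$ be its non-degenerate quotient. The orthogonal complement of $T^iM$ is $T^{a-e-i}M$. So $M$ is hyperbolic if $a-e$ is even. If $a-e=2i+1$, then $M$ is Witt equivalent to $T^iM/T^{i+1}M$, which carries the form $(-1)^iB_a\otimes H_e(0)$. In both cases the class of $M$ is unchanged when $a$ is replaced by $a'\equiv a\pmod4$. Thus $[H,Y^{[b]}]=[H,Y]$. The same argument with $H=(1)$ gives $[Y^{[b]}]=[Y]$.
\end{proof}

\begin{lem}\label{rough}
Let $D\ge1$, and let $W$ be a non-degenerate space of the same kind as $V$, of dimension at least $32D$. In the orthogonal case assume that $\dim W$ is even. Then the proportion of elements of $I(W)$ with no eigenvalue of degree at most $D$ over $\F$ is at least $1/(50D)$.
\end{lem}

\begin{proof}
Let $I^\circ$ be $\GL(W)$, $\GU(W)$ or $\SO(W)$, and let $r\ge16D$ be its rank. Our condition depends only on the class of the semisimple part of an element. By \cite[Theorem 1.3]{NP}, the proportion of elements of $I^\circ$ satisfying such a condition is the average, over the Weyl group, of the corresponding proportions in the maximal tori. Each of these tori is a product of cyclic groups of order $q^\lambda\pm1$, where $\lambda$ runs over the cycle lengths of a permutation, which is uniformly distributed in $\SSS_r$. Each factor is a subgroup of $\overline{\F}^{\times}$, and its element $z$ acts with eigenvalues of the same order as $z$. At most $2q^{2D}$ elements of $\overline\F$ have degree at most $D$, so they make up a proportion at most $4q^{2D-\lambda}$ of this factor.

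Put $L:=2D+5<r$, and let $p_r$ be the proportion of elements of $\SSS_r$ with no cycle of length at most $L$. Considering the cycle through a given point, we get $rp_r=1+\sum_{L<i<r-L}p_i$. By induction, $p_r\ge1/(2L+1)$ for all $r>L$. The expected number of $\lambda$-cycles is at most $1/\lambda$. So the proportion in $I^\circ$ is at least
$$\frac1{2L+1}-\sum_{\lambda>L}\frac{4q^{2D-\lambda}}{\lambda}\ge\frac1{2(L+1)}-\frac1{8(L+1)}=\frac3{16(D+3)}\ge\frac1{25D}.$$
As $|I(W):I^\circ|\le2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $D:=6j+1$, so that $n\ge40kD$. For $b\in\BB_D$ define
$$S_b:=\{h\in I: V_\pp(h)\cong V_\pp(x)^{[b(\pp)]}\text{ for all $\pp$ with }\deg\pp\le D\}.$$

We first show that $S_b$ is large. Let $Y$ be the sum of the spaces $V_\pp(x)^{[b(\pp)]}$, with its isometry $x_b$. Then $\mu(x_b)\le k$ and $\dim Y\le2kD+6k\le8kD$. So we can write $V=Y\oplus W$, orthogonally if there is a form, and $W$ satisfies the hypotheses of Lemma~\ref{rough}. The set $S_b$ consists of the conjugates of the elements $x_b\oplus h'$, where $h'\in I(W)$ has no eigenvalue of degree at most $D$. Each element of $S_b$ determines its decomposition of $V$. By \eqref{cent}, we obtain
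\begin{equation}\label{dense}
\frac{|S_b|}{|I|}\ge\frac1{50D\,|\CB_{I(Y)}(x_b)|}\ge\frac1{50D\,Q^{8k^2D}}.
\end{equation}

Any linear combination $\varphi$ of $D$-local functions is constant on $S_b$, and we write $\varphi[b]$ for its value there. We claim that
\begin{equation}\label{interp}
\varphi(x)=\sum_{b\in\BB_D}\ \sum_{J\subseteq\{\pp\,:\,b(\pp)>0\}}(-1)^{|J|}\varphi[b-1_J],
\end{equation}
where $1_J$ is the indicator function of $J$. By linearity we may assume that $\varphi=\gamma$ is $D$-local. Put $\e_\pp(i):=\e(V_\pp(x)^{[i]})$ for $i\ge0$, and $\e_\pp(-1):=0$. The inner sum in \eqref{interp} equals
$$\gamma_0\prod_\pp\bigl(\e_\pp(b(\pp))-\e_\pp(b(\pp)-1)\bigr).$$
It vanishes unless $b\le b_\gamma$, and every $b\le b_\gamma$ belongs to $\BB_D$. So the outer sum telescopes to $\gamma_0\prod_\pp\e_\pp(b_\gamma(\pp))=\gamma(x)$, as claimed.

Let $\Sigma$ be the sum in the proposition, and take $\varphi:=\sum_\chi\overline{\chi(x)}\chi$, summed over the same characters. By Lemma~\ref{local}, the formula \eqref{interp} applies to $\varphi$. We have $\varphi(x)=\langle\varphi,\varphi\rangle=\Sigma$, and so $|\varphi[b]|^2\le\Sigma\,|I|/|S_b|$. There are at most $2^{D+1}Q^D$ terms in \eqref{interp}. Using \eqref{dense}, we conclude that
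$$\Sigma\le4^{D+1}Q^{2D}\cdot50D\,Q^{8k^2D}\le q^{30k^2D}\le q^{210k^2j}.\qedhere$$
\end{proof}

\section{Classical groups}

\begin{prop}\label{classes}
There is an absolute constant $C_1$ with the following property. Let $I$ and $G$ be as in Section 3, and let $x,y\in G$ satisfy $\mu(x),\mu(y)\le k$. Then $x^Iy^I$ contains every $g\in G$ with $\supp(g)\ge C_1k^2$.
\end{prop}

\begin{proof}
Put $s:=\supp(g)$. Since $n\ge s\ge C_1$, we may assume that $n$ is large. The linear characters of $I$ contribute $|I:G|$ to the sum \eqref{frob}.

Let $\chi$ have level at least $j$, where $1\le j\le n/4$. By Lemma~\ref{degree}, $\chi(1)\ge q^{nj/8}\ge|I:G|^2$. So the irreducible constituents of $\chi|_G$ have degree at least $\chi(1)^{1/2}$, and Theorem~\ref{known}(i) gives
\begin{equation}\label{ratio}
|\chi(g)|/\chi(1)\le\chi(1)^{-\sigma s/(2n)}\le q^{-\sigma sj/16}.
\end{equation}

Put $j_0:=\lfloor n/(280k)\rfloor+1\le n/4$. For $1\le j<j_0$, Proposition~\ref{key} and the Cauchy--Schwarz inequality show that
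$$\sum_{\chi\text{ of level }j}|\chi(x)\chi(y)|\le|I:G|\,q^{210k^2j}.$$
For the remaining characters, column orthogonality and \eqref{cent} give
$$\sum_{\chi\text{ of level}\,\ge j_0}|\chi(x)\chi(y)|\le q^{2kn}\le q^{560k^2j_0}.$$
Choose $C_1$ so that $\sigma C_1/16\ge562$. By \eqref{ratio}, the non-linear characters then contribute at most $|I:G|\sum_{j\ge1}q^{-2j}\le|I:G|/3$ in absolute value. Hence \eqref{frob} holds.
\end{proof}

\begin{thm}\label{classical}
There is an absolute constant $C_2$ such that, if $w_1,w_2$ have depth at most $m$ and $\bar G$ is a classical simple group, then $w_1(\bar G)w_2(\bar G)$ contains every element of support at least $C_2m^4$.
\end{thm}

\begin{proof}
Let $G$ be the classical group covering $\bar G$, and let $g\in G$ have support $s\ge C_2m^4$. It suffices to show that a central multiple of $g$ lies in $w_1(G)w_2(G)$. Put $k:=4m^2$.

\vskip0.2cm\noindent{\bf Case} $G=\SL(V)$, $\SU(V)$, or $\Omega(V)$ with $q$ odd.
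By Proposition~\ref{values} there are $x\in w_1(G)$ and $y\in w_2(G)$ with $\mu(x),\mu(y)\le k$. The sets $w_i(G)$ are invariant under conjugation by $I$, so Proposition~\ref{classes} applies.

\vskip0.2cm\noindent{\bf Case} $G=\Sp(V)$, or $\Omega(V)$ with $q$ even.
We first reduce to $s\ge n/4$. Suppose $s<n/4$. As $g$ is similar to $g^{-1}$, its largest eigenspace belongs to the eigenvalue $1$ or $-1$. Replacing $g$ by $-g\in G$ if necessary, we may assume that it is $1$. The subspace $\ker(g-1)^\perp$ has dimension $s$, so it lies in a non-degenerate subspace $W$ of dimension $4s$. Then $g$ belongs to the subgroup $\Sp(W)$ or $\Omega(W)$, and has support $s$ on $W$. We may replace $G$ by this subgroup.

Now choose $x$ and $y$ as in the first case, and let $\delta$ be given by Theorem~\ref{known}(ii) for $\e=\sigma/16$. By \eqref{cent}, the centralizers of $x$ and $y$ have order at most $q^{kn}$, which is at most $|G|^\delta$ if $C_2$ is large. Together with Theorem~\ref{known}(i), this gives
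$$\sum_{1_G\ne\chi\in\Irr(G)}\frac{|\chi(x)\chi(y)\chi(g)|}{\chi(1)}\le\sum_{1_G\ne\chi\in\Irr(G)}\chi(1)^{-\sigma/8}.$$
By Theorem~\ref{known}(iii), the right side is less than $1$ if $C_2$ is large, and so $g\in x^Gy^G$.
\end{proof}

Elements of support one can indeed be missed.

\begin{proof}[Proof of Proposition~\ref{lower-sl}]
Let $N$ be twice the largest divisor of $|G|$ prime to $6$, and let $w$ be the $N$th power word. A finite simple group of order prime to $3$ is a Suzuki group, and contains elements of order $4$. Since $N$ is divisible neither by $3$ nor by $4$, the word $w$ is ample. Every element of $w(G)$ is a square, and its eigenvalues have $3$-power order.

Let $\lambda\in\F_{32}^\times$ have order $31$, and suppose that
$$g:=\mathrm{diag}(\lambda^{1-n},\lambda,\ldots,\lambda)=xy,\qquad x,y\in w(G).$$
Then $y-\lambda x^{-1}=x^{-1}(g-\lambda)$ has rank one. An eigenspace of $y$ of dimension at least $2$ would meet its kernel, giving a common eigenvalue of $y$ and $\lambda x^{-1}$. There is no such eigenvalue, so $\mu(y)=1$. In characteristic $2$, the square of a Jordan block of size at least $2$ has a two-dimensional eigenspace. Hence $y$ is semisimple with distinct eigenvalues.

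As $32$ is a primitive root modulo $9$, the polynomials $\Phi_{3^a}$ are irreducible over $\F_{32}$. So $n$ is a sum of distinct terms of the sequence $1,2,6,18,\ldots$, and $n\equiv0,1,2$ or $3\pmod6$. This is a contradiction.
\end{proof}

\section{Alternating groups}

\begin{thm}\label{alternating}
There is an absolute constant $C_3$ such that the following hold for words $w_1,w_2$ of depth at most $m$.
\begin{enumerate}[\rm(i)]
\item Every $g\in\AAA_n$ of support at least $m^{C_3}$ lies in $w_1(\AAA_n)w_2(\AAA_n)$.
\item If $n\ge m^{C_3}$, then $w_1(\AAA_n)^2=\AAA_n$.
\end{enumerate}
\end{thm}

\begin{proof}
In (i) we may discard the fixed points of $g$, and so assume that it has none. Since $m\ge2$, a large choice of $C_3$ ensures that $n$ is large and that $4m^2\log_2n\le n^{1/128}$. By Proposition~\ref{values}, there are $x\in w_1(\AAA_n)$ and $y\in w_2(\AAA_n)$ with at most $n^{1/128}$ cycles. The sets $w_i(\AAA_n)$ are invariant under $\SSS_n$. For large $n$, the square of any class of $\SSS_n$ with at most $n^{1/128}$ cycles is $\AAA_n$ \cite{LS2}. This proves (ii).

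For $\pi\in\SSS_n$, define $\epsilon_1,\epsilon_2,\ldots\geq 0$ by requiring that $n^{\epsilon_1+\cdots+\epsilon_i}$ be the number of points in cycles of length at most $i$, or $1$ if there are none. Put $E(\pi):=\sum_i\epsilon_i/i$. By \cite[Theorem 1.1]{LS1}, we have $|\chi(\pi)|\le\chi(1)^{E(\pi)+o(1)}$, uniformly in $\pi$ and $\chi\in\Irr(\SSS_n)$.

Here $E(g)\le1/2$. Each of $x$ and $y$ has at most $n^{1/20}$ points in cycles of length less than $20$, so $E(x),E(y)\le1/10$. For large $n$ it follows that
$$\sum_{\chi(1)>1}\frac{|\chi(x)\chi(y)\chi(g)|}{\chi(1)}\le\sum_{\chi(1)>1}\chi(1)^{-1/4},$$
which tends to $0$ by \cite[Theorem 2.6]{LiSh2}. The two linear characters contribute $2$ to \eqref{frob}, and (i) follows.
\end{proof}

Theorem A is the combination of Theorems~\ref{classical} and~\ref{alternating}(i), the constant $C_2$ being absorbed into the exponent because $m\ge2$.

\begin{proof}[Proof of Proposition~\ref{lower-alt}]
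Choose $a$ and $b$ maximal with $2^{a+1},3^{b+1}\le m$, so that $2^a,3^b>m/9$. Let $N_1$ be $2^a$ times the odd part of $n!$, and let $N_2$ be $3^b$ times the part of $n!$ prime to $3$. The $N_i$th power word $w_i$ has depth at most $m$. Any $x\in w_1(\AAA_n)$ is the $2^a$th power of a $2$-element, so its number of non-trivial cycles is divisible by $2^a$. Similarly, any $y\in w_2(\AAA_n)$ is a $3$-element whose number of non-trivial cycles is divisible by $3^b$.

Suppose $xy$ has support $s\le m/9$. Then $y$ and $x^{-1}$ differ at only $s$ points, so each has at most $s$ cycles which are not cycles of the other. A common cycle has length a power of both $2$ and $3$, and so is trivial. Thus $x$ and $y$ each have at most $s$ non-trivial cycles, which forces $x=y=1$.
\end{proof}

\section{Three values and perfect groups}

\begin{proof}[Proof of Theorem B]
Let $s$ be the bound of Theorem A, and let $g\in G$. We may assume that $G$ is alternating or classical. If the exponent in Theorem B is large enough, then Proposition~\ref{values} provides $z\in w_3(G)$ of support at least $2s$. Support is subadditive, so one of $g$ and $gz^{-1}$ has support at least $s$, and hence lies in $w_1(G)w_2(G)$. As $1$ and $z$ both belong to $w_3(G)$, the first assertion follows. The second is Theorem~\ref{alternating}(ii).
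\end{proof}

\begin{proof}[Proof of Theorem D]
(i) By Theorem B we may assume that the rank $r$ of $G$ is bounded by a fixed power of $m$. A non-trivial conjugacy class $S\subseteq w(G)$ satisfies $\log|G|/\log|S|=O(r)$. By \cite[Theorem 1.1]{LiSh1}, $S^k=G$ for some $k=O(r)$.

(ii) Let $G_0$ be the intersection of the normal subgroups of $G$ with almost simple quotient. We use two results of Nikolov and Segal \cite[Theorems 1.1 and 1.2]{NS} on a symmetric subset $Y$ of a finite $d$-generator group $G$.
\begin{enumerate}[\rm(a)]
\item If $G_0\langle Y\rangle=[G,G]\langle Y\rangle=G$, then $G$ is generated by a set of conjugates of elements of $Y$ whose size is bounded in terms of $|Y|$ and $d$.
\item If $\langle Y\rangle=G$, then every element of $[G,G]$ is a product of commutators $[h,y]$ with $h\in G$ and $y\in Y$, the number of factors being bounded in terms of $|Y|$.
\end{enumerate}

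Since $G$ is perfect and outer automorphism groups of finite simple groups are solvable, $G/G_0$ is a direct product of simple groups. The word $w$ is not an identity in any of them, because $w(G)$ generates $G$. By (i), each of the $d$ generators of $G$ is congruent modulo $G_0$ to a product of at most $m^C$ values of $w$. Apply (a) to the set of all these values and their inverses. We obtain a symmetric generating set of $G$ which consists of values of $w^{\pm1}$ and has size bounded in terms of $m$ and $d$. For $y$ in this set, each commutator $[h,y]$ is a product of two values of $w^{\pm1}$. Now (b) completes the proof.
\end{proof}

\end{document}
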